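\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{The Rectangle Trichotomy from the Borsuk--Ulam Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{\hfill$\square$\medskip}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Sph{\mathbb{S}^4}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of R. E. Schwartz's trichotomy for rectangles
inscribed in an arbitrary Jordan loop, including the assertions that
the family of rectangles is connected and gracefully inscribed.
The proof applies the Borsuk--Ulam theorem once, directly to the given
loop. It uses no approximation, transversality, or count of inscribed
squares.
\end{abstract}

\section{Introduction}

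A {\it Jordan loop\/} is a subset of the plane homeomorphic to a circle.
A polygon is {\it inscribed\/} in the loop if its vertices lie on it.
Toeplitz asked in 1911 whether a square can always be inscribed; the
survey [{\bf Ma}] covers the first century of work on this question.

For rectangles, Vaughan showed that there is always at least one
[{\bf Me}, p.~71]. Morales-Fuentes and Villanueva-Segovia [{\bf MV}]
recently extended this to continua which separate the plane. Every
aspect ratio occurs for smooth loops, by Greene and Lobb [{\bf GL1}],
and for rectifiable loops, by Asano and Ike [{\bf AI}]. For general
loops a positive measure of aspect ratios occurs [{\bf GL2}].
This paper concerns a theorem of Schwartz [{\bf Sch}] of a different
kind, which finds a large connected family of rectangles in any loop.

Orient the Jordan loop $\gamma\subset\C$ counterclockwise, so that it
has winding number $1$ about the points it encloses. Label the vertices
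of an inscribed rectangle $z_0,z_1,z_2,z_3$, counterclockwise around
the rectangle. The rectangle is {\it graceful\/} if $\gamma$ visits
them in this same cyclic order. The labeled graceful rectangles form a
space $G(\gamma)\subset\C^4$, and the {\it aspect ratio\/} is the
function $\rho=|z_2-z_1|/|z_1-z_0|$ on this space. For
$S\subset G(\gamma)$, write $V(\gamma,S)$ for the set of all vertices
of members of $S$.

\begin{theorem}[Schwartz's Trichotomy]
\label{main}
For every Jordan loop $\gamma$ there is a connected set
$S\subset G(\gamma)$ with one of these properties.
\begin{enumerate}
\item Area has a positive lower bound on $S$, some member of $S$ is a
square, and $V(\gamma,S)=\gamma$.
\item Diameter has a positive lower bound on $S$, we have
$\rho(S)=(0,\infty)$, and $V(\gamma,S)$ omits at most $4$ points of
$\gamma$.
\item Every small enough positive number is the diameter of a member of
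$S$, and $V(\gamma,S)$ omits at most $2$ points of $\gamma$.
\end{enumerate}
\end{theorem}

In particular, at most $4$ points of $\gamma$ fail to be vertices of
graceful rectangles, and if $3$ points fail then there are graceful
rectangles of all aspect ratios.

To describe the proof we fix some notation. Let $\phi:\R\to\gamma$ be a
counterclockwise parametrization which has period $1$ and is injective
on $[0,1)$. Let $\Sigma\subset\gamma^4$ be the space of quadruples of
distinct points in cyclic order along $\gamma$. Thus
$G(\gamma)\subset\Sigma$. We write a point of $\Sigma$ as
$$z_k=\phi(t_k),\qquad t_k<t_{k+1},\qquad t_{k+4}=t_k+1
\qquad (k\in\Z).$$
The $t_k$ are unique up to adding a common integer. The quadruple cuts
$\gamma$ into four open arcs $\alpha_k=\phi((t_k,t_{k+1}))$. Put
$|\alpha_k|=t_{k+1}-t_k$ and
$$\lambda=|\alpha_0|-|\alpha_1|+|\alpha_2|-|\alpha_3|\in(-1,1),$$
so that
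\begin{equation}
\label{arcs}
|\alpha_0|+|\alpha_2|=\frac{1+\lambda}{2},\qquad
|\alpha_1|+|\alpha_3|=\frac{1-\lambda}{2}.
\end{equation}
The relabeling map $\tau(z_0,z_1,z_2,z_3)=(z_1,z_2,z_3,z_0)$ has order
$4$ and changes the sign of $\lambda$. We will get Theorem \ref{main}
from the following statement.

\begin{theorem}
\label{family}
There is a nonempty connected set $S\subset G(\gamma)$ such that either
$S$ is compact and $\tau S=S$, or else $\lambda(S)=(-1,1)$.
\end{theorem}

The idea is to begin with parallelograms. After two points are added,
the parallelograms in $\Sigma$ form a compact space on which any two
continuous functions that change sign under $\tau$ have a common zero.
For the first function we write down a formula that vanishes at a
parallelogram only if it is a graceful rectangle. The second function
remains arbitrary, and this freedom yields the connected set.

\medskip
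\noindent{\bf Remarks:}

\noindent
(1) The proof in [{\bf Sch}] shows that the rectangles in a generic
polygon form a $1$-manifold, finds a suitable component from the parity
of the number of inscribed squares, proves by homological arguments that
this component is graceful, and passes to a Hausdorff limit. We need
none of these steps. We do keep Schwartz's framework: $\lambda$ is a
reparametrization of his circular invariant, the alternatives in Theorem
\ref{family} correspond to his two kinds of limit set, and the division
into cases in \S\ref{cases} is his.

\noindent
(2) The closest precedent for our method is the paper of Aslam, Chen,
Frick, Saloff-Coste, Setiabrata and Thomas [{\bf ACFSST}]. They apply a
form of the Hobby--Rice theorem directly to a continuous loop, and obtain
parallelograms and rectangles with a dense set of vertices. Lemma
\ref{BU} below adapts their idea, using the encoding of signed
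partitions by a sphere from the standard proof of the Hobby--Rice theorem
[{\bf P}]. They do not produce a connected family, and their test for a
rectangle does not see its orientation. The main new ingredient here is
the test function in \S\ref{test}, which does.

\noindent
(3) Hugelmeyer [{\bf Hu}, Proposition 1] has a quick proof that a
generic smooth loop has an odd number of graceful squares. As explained
in [{\bf Sch}, \S 3.4], a count of this kind gives another route to
gracefulness. That route still needs transversality and a limit.

\noindent
(4) Three classical ideas also appear. Lifting the directions of chords
to real numbers comes from Hopf's proof of the Umlaufsatz [{\bf Ho}].
The principle that the zero set of an odd map inherits a Borsuk--Ulam
property goes back to Yang [{\bf Y}]. The minimal set in \S\ref{conn}
is modeled on irreducible continua. We prove what we need of all three.
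Beyond elementary topology, we quote only Zorn's lemma, the Tietze
extension theorem, and the Borsuk--Ulam theorem.

\medskip
The paper is arranged as follows. In \S 2 we show that Theorem
\ref{family} implies Theorem \ref{main}. In \S 3 we study the space of
parallelograms, in \S 4 we construct the test function, and in \S 5 we
prove Theorem \ref{family}.

\section{Deducing the Trichotomy}

In this section $S$ is a set given by Theorem \ref{family}.

\subsection{Omitted Points}

Call $p\in\gamma$ {\it omitted\/} if $p\notin V(\gamma,S)$. For such a
point, the four sets $\{\sigma\in S: p\in\alpha_k(\sigma)\}$ are open in
$S$ and partition it. Since $S$ is connected, there is a single
$k\in\Z/4$ such that $p\in\alpha_k(\sigma)$ for all $\sigma\in S$. We
call $k$ the {\it index\/} of $p$.

\begin{lemma}
\label{omit}
Suppose $\lambda(S)=(-1,1)$. Then at most $4$ points are omitted. If at
least $3$ are omitted, then diameter has a positive lower bound on $S$.
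\end{lemma}

\startproof
By Equation \ref{arcs}, each $|\alpha_k|$ takes arbitrarily small values
on $S$. So $\alpha_k$ cannot always contain the same two points. Hence
distinct omitted points have distinct indices, and there are at most $4$
of them.

Three omitted points divide $\gamma$ into three closed arcs with no
point common to all. The two ends of each arc have different indices, so
every member of $S$ has a vertex in each arc. If a sequence in $S$ had
diameter tending to $0$, a subsequence would shrink to a point lying in
all three arcs, which is impossible.
\endproof

\subsection{The Three Cases}
\label{cases}

\noindent{\bf Case 1:}
Suppose $S$ is compact and $\tau S=S$. Compactness bounds the area away
from $0$. Since $\rho\circ\tau=1/\rho$, the interval $\rho(S)$ contains
$1$. An omitted point of index $k$ would lie in both $\alpha_k(\sigma)$
and $\alpha_k(\tau\sigma)=\alpha_{k+1}(\sigma)$, so no point is omitted.
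This is Property 1.

\medskip
\noindent{\bf Case 2:}
Suppose $\lambda(S)=(-1,1)$ and diameter has a positive lower bound on
$S$. As $\lambda\to-1$ we have $|\alpha_0|\to0$, so $|z_1-z_0|\to0$. The
diameter bound then forces $\rho\to\infty$. Similarly, as $\lambda\to1$
we have $|z_2-z_1|\to0$ and $\rho\to0$. Hence the interval $\rho(S)$ is
$(0,\infty)$. With Lemma \ref{omit}, this gives Property 2.

\medskip
\noindent{\bf Case 3:}
Suppose $\lambda(S)=(-1,1)$ and diameter has no positive lower bound on
$S$. The diameters then form an interval of positive numbers with
infimum $0$. By Lemma \ref{omit}, at most $2$ points are omitted. This
is Property 3.

\section{The Space of Parallelograms}

\subsection{Adding Two Poles}

Let $P\subset\Sigma$ be the set where
\begin{equation}
\label{para}
z_0+z_2=z_1+z_3.
\end{equation}
We call its members {\it parallelograms\/}. Their vertices are distinct
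but may be collinear.

\begin{lemma}
\label{proper}
For each $c<1$, the subset of $P$ where $|\lambda|\le c$ is compact.
\end{lemma}

\startproof
Given a sequence in this subset, normalize so that $t_0\in[0,1)$ and
pass to a subsequence on which the parameters converge. The limit
satisfies Equation \ref{para}, together with $|\lambda|\le c$ and
$t_k\le t_{k+1}$. We must rule out $t_k=t_{k+1}$. In that event Equation
\ref{para} gives $z_{k+2}=z_{k+3}$, so $t_{k+3}-t_{k+2}$ is $0$ or $1$.
Then $|\alpha_k|+|\alpha_{k+2}|$ is $0$ or $1$, and Equation \ref{arcs}
gives $|\lambda|=1$, a contradiction.
\endproof

Let $X=P\cup\{p_+,p_-\}$, where the {\it poles\/} $p_\pm$ are two new
points. Put $\lambda(p_\pm)=\pm1$ and $\tau(p_\pm)=p_\mp$. We make $P$
an open subspace of $X$ and take the sets $\{\pm\lambda>c\}$, for $c<1$,
as basic neighborhoods of $p_\pm$. Then $\lambda$ is continuous, $\tau$
is a homeomorphism, and $X$ is Hausdorff. By Lemma \ref{proper}, $X$ is
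compact.

\subsection{Odd Maps}

A subset $K\subset X$ is {\it invariant\/} if $\tau K=K$. A map
$f:K\to\R^n$ on such a set is {\it odd\/} if it is continuous and
$f\circ\tau=-f$. We use the same words on the unit sphere
$\Sph\subset\R^5$, with $x\mapsto-x$ in the role of $\tau$. The
Borsuk--Ulam theorem [{\bf Mat}, \S 2.1] says that every odd map
$\Sph\to\R^4$ has a zero.

In either space, an odd map on a closed invariant subset extends to an
odd map on the whole space. Indeed, take a continuous extension $f$ by
Tietze's theorem and replace it by
$\frac14\sum_{k=0}^3(-1)^kf\circ\tau^k$.

\begin{lemma}
\label{BU}
Every odd map $f:X\to\R^2$ has a zero.
\end{lemma}

\startproof
For $x\in\Sph$ put $s_0=0$ and $s_j=x_1^2+\dots+x_j^2$. Define
$$M(x)=\sum_{j=1}^5{\rm sign}(x_j)\big(\phi(s_j)-\phi(s_{j-1})\big)
\in\C.$$
The $j$th term tends to $0$ as $x_j\to0$, so $M$ is continuous. Also
$M(-x)=-M(x)$. Let $N=M^{-1}(0)$.

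For each $x_j\ne0$, give the arc $\phi([s_{j-1},s_j])$ the sign of
$x_j$. Going around $\gamma$, the sign changes at $0$, $2$ or $4$
points. If it changes at exactly two points $z\ne z'$, the sum
telescopes to $\pm2(z-z')$, so $x\notin N$. This leaves two
possibilities for $x\in N$, and in each we define a point
$\sigma(x)\in X$.
\begin{itemize}
\item If the sign never changes, $\sigma(x)$ is the pole of that sign.
\item If it changes at four points, $\sigma(x)$ is the quadruple of
these points, labeled so that $\alpha_0$ and $\alpha_2$ are positive.
It lies in $P$ because $M(x)=2(z_1-z_0+z_3-z_2)$.
\end{itemize}
The point $\sigma(x)$ is determined up to $\tau^2$, and with the same
ambiguity $\sigma(-x)=\tau\sigma(x)$. Since $f\circ\tau^2=f$, the map
$F(x)=f(\sigma(x))$ is well defined on $N$, and $F(-x)=-F(x)$.

We check that $F$ is continuous. If $x$ has four sign changes, then any
nearby point has a sign change close to each of them, because the
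nonzero coordinates keep their signs and the $s_j$ move only slightly.
There is no room for further sign changes, so $F$ is continuous at $x$.
If $\sigma(x)$ is a pole, continuity at $x$ follows from the identity
$\lambda(\sigma(y))=\sum_j y_j|y_j|$, which holds for all $y\in N$.

Extend $F$ to an odd map $\Sph\to\R^2$. By the Borsuk--Ulam theorem,
$(M,F):\Sph\to\C\times\R^2$ has a zero $x$. Then $x\in N$ and
$f(\sigma(x))=0$.
\endproof

\section{Detecting Graceful Rectangles}

In this section we construct an odd function on $X$ whose zeros, apart
from the poles, are all graceful rectangles.

\subsection{Directions of Chords}

On the convex set $\{(s,t): s<t<s+1\}$ the function $\phi(t)-\phi(s)$
never vanishes. Hence it has a continuous argument $\theta(s,t)\in\R$.

\begin{lemma}
\label{hopf}
$\theta(s+1,t+1)=\theta(s,t)+2\pi$.
\end{lemma}

\startproof
The pairs $(s,t)$ and $(t,s+1)$ give opposite vectors, so
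$$\theta(t,s+1)-\theta(s,t)=c\pi$$
for an odd integer $c$, which is constant by continuity. It suffices to
show that $c=1$, since we can then apply this identity twice.

First we show that $c=\pm1$, without using the orientation of the loop.
Choose $s<t<u<s+1$ whose images are three extreme points of the convex
hull of $\gamma$. These points are not collinear. Move one coordinate at
a time along the path
$$(s,t)\to(s,u)\to(t,u)\to(t,s+1).$$
In each move one end of the chord rests at an extreme point, so the
chord stays in a closed half-plane whose boundary contains that point.
Its initial and final positions are not parallel. So each move changes
$\theta$ by less than $\pi$ in absolute value, and $|c|<3$.

Now translate so that $\gamma$ encloses $0$. Then $\phi$ has a
continuous argument $\omega$ with $\omega(s+1)=\omega(s)+2\pi$. The map
$1/\phi$ also parametrizes a Jordan loop. Its chords
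$$\frac1{\phi(t)}-\frac1{\phi(s)}=
-\frac{\phi(t)-\phi(s)}{\phi(s)\phi(t)}$$
have the continuous argument $\theta(s,t)-\omega(s)-\omega(t)+\pi$, so
its constant is $c-2$. By the previous paragraph, both $c$ and $c-2$
belong to $\{-1,1\}$. Hence $c=1$.
\endproof

\subsection{The Test Function}
\label{test}

\begin{lemma}
\label{detect}
There is an odd function $g:X\to\R$ which vanishes at both poles and
whose other zeros all lie in $G(\gamma)$.
\end{lemma}

\startproof
For a parallelogram let $\theta_k=\theta(t_k,t_{k+1})$, an argument of
the side $z_{k+1}-z_k$. By Lemma \ref{hopf} we have
$\theta_{k+4}=\theta_k+2\pi$, and the differences $\theta_j-\theta_k$
are well defined continuous functions on $P$. Put
$$a=\frac{\theta_2-\theta_0-\pi}{2\pi},\qquad
b=\frac{\theta_3-\theta_1-\pi}{2\pi},\qquad
v=\theta_1-\theta_0+\theta_3-\theta_2-\pi.$$
Opposite sides of a parallelogram are opposite vectors, so $a$ and $b$
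are integers. The map $\tau$ replaces $\theta_k$ by $\theta_{k+1}$, and
therefore replaces $(a,b,v)$ by $(b,-a,-v)$. Hence
\begin{equation}
h=a^2+ab-b^2+\tanh v
\end{equation}
is an odd function on $P$.

Suppose $h=0$. Since $a^2+ab-b^2$ is an integer and $|\tanh v|<1$, both
vanish. Thus $v=0$ and $(2a+b)^2=5b^2$. As $\sqrt5$ is irrational,
$a=b=0$. Now $v=2(\theta_1-\theta_0)-\pi$, so $\theta_1-\theta_0=\pi/2$.
A parallelogram which turns left through a right angle at $z_1$ is a
rectangle labeled counterclockwise. It lies in $\Sigma$, so it is
graceful.

Finally, let $g=(1-\lambda^2)\tanh h$ on $P$ and $g(p_\pm)=0$. This
function is continuous at the poles, and on $P$ it has the same zeros as
$h$.
\endproof

\section{The Connected Family}
\label{conn}

In this section we prove Theorem \ref{family}.

\subsection{A Minimal Set}

Call $K\subset X$ {\it essential\/} if it is closed and invariant, it
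contains both poles, and every odd function $K\to\R$ has a zero.

\begin{lemma}
\label{minimal}
There is a minimal essential set $K\subset G(\gamma)\cup\{p_+,p_-\}$.
\end{lemma}

\startproof
Let $Z=g^{-1}(0)$, with $g$ as in Lemma \ref{detect}. Any odd function
on $Z$ extends to an odd function $f$ on $X$, and $(g,f)$ has a zero by
Lemma \ref{BU}. So $Z$ is essential.

Next consider a nonempty chain $\{K_i\}$ of essential subsets of $Z$.
Any odd function on $\bigcap K_i$ extends to an odd function $f$ on $X$.
The compact sets $K_i\cap f^{-1}(0)$ are nonempty and nested, so they
have a common point. Thus $\bigcap K_i$ is essential, and Zorn's lemma
applies.
\endproof

Fix such a $K$ and let $Y=K-\{p_+,p_-\}\subset G(\gamma)$. The odd
function $\lambda$ vanishes somewhere on $K$, so $Y$ is not empty.

\begin{lemma}
\label{components}
$Y$ has a connected component $S$ such that
$$Y=S\cup\tau S\cup\tau^2S\cup\tau^3S.$$
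\end{lemma}

\startproof
Suppose $Y$ were the disjoint union of two nonempty invariant sets $U_1$
and $U_2$, each closed in $Y$. Each $U_i\cup\{p_+,p_-\}$ is then a
proper closed invariant subset of $K$. By minimality it carries an odd
function $f_i$ with no zero. Rescale so that $f_i(p_+)=1$, and hence
$f_i(p_-)=-1$. Then $f_1$ and $f_2$ glue to an odd function on $K$ with
no zero, a contradiction.

Consequently, if $C$ is a nonempty clopen subset of $Y$, the four sets
$\tau^kC$ cover $Y$. In particular $C$ meets every $\tau$-orbit in $Y$,
so a partition of $Y$ into nonempty clopen sets has at most $4$ pieces.
Take such a partition with as many pieces as possible. Its pieces are
connected, and any one of them serves as $S$.
\endproof

\subsection{The End of the Proof}

Let $S\subset G(\gamma)$ be the component from Lemma \ref{components}.
If $\lambda(S)=(-1,1)$ we are done. Otherwise the interval $\lambda(S)$
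is bounded away from $1$ or from $-1$, so $S$ accumulates on at most one
pole. Since $S$ is closed in $Y$, we can choose a pole $q$ such that
$S\cup\{q\}$ is closed in $X$.

Suppose $\tau S\ne S$. Each odd power of $\tau$ is $\tau^{\pm1}$, so the
components $\tau^jS$ and $\tau^kS$ are distinct, hence disjoint,
whenever $j-k$ is odd. Therefore the closed sets
$$A=S\cup\tau^2S\cup\{q\},\qquad
\tau A=\tau S\cup\tau^3S\cup\{\tau q\}$$
partition $K$. The function equal to $1$ on $A$ and $-1$ on $\tau A$ is
odd and has no zero. This contradicts the fact that $K$ is essential.

Hence $\tau S=S$. Then $S$ is the intersection of the closed set
$S\cup\{q\}$ with its image $S\cup\{\tau q\}$, so $S$ is compact. This
proves Theorem \ref{family}, and with it Theorem \ref{main}.
\endproof

\section{References}

{\parindent 0pt \parskip 8pt

[{\bf ACFSST}] J. Aslam, S. Chen, F. Frick, S. Saloff-Coste,
L. Setiabrata and H. Thomas, {\it Splitting loops and necklaces:
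Variants of the square peg problem\/}, arXiv:1806.02484 (2018).

[{\bf AI}] T. Asano and Y. Ike, {\it The rectifiable rectangular peg
problem\/}, arXiv:2412.21057.

[{\bf GL1}] J. E. Greene and A. Lobb, {\it The rectangular peg
problem\/}, Ann. of Math. {\bf 194} (2021), 509--517.

[{\bf GL2}] J. E. Greene and A. Lobb, {\it Jordan curves inscribe a
positive measure of rectangles\/}, arXiv:2604.17116 (2026).

[{\bf Ho}] H. Hopf, {\it \"Uber die Drehung der Tangenten und Sehnen
ebener Kurven\/}, Compositio Math. {\bf 2} (1935), 50--62.

[{\bf Hu}] C. Hugelmeyer, {\it Inscribed squares and relation avoiding
paths\/}, arXiv:2301.01340 (2023).

[{\bf Ma}] B. Matschke, {\it A survey on the square peg problem\/},
Notices Amer. Math. Soc. {\bf 61} (2014), 346--352.

[{\bf Mat}] J. Matou\v sek, {\it Using the Borsuk--Ulam Theorem\/},
Springer (2003).

[{\bf Me}] M. D. Meyerson, {\it Balancing acts\/}, Topology Proc.
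{\bf 6} (1981), 59--75.

[{\bf MV}] U. Morales-Fuentes and C. Villanueva-Segovia, {\it Plane
separating continua inscribe rectangles\/}, arXiv:2609.25574 (2026).

[{\bf P}] A. Pinkus, {\it A simple proof of the Hobby--Rice theorem\/},
Proc. Amer. Math. Soc. {\bf 60} (1976), 82--84.

[{\bf Sch}] R. E. Schwartz, {\it A trichotomy for rectangles inscribed
in Jordan loops\/}, Geom. Dedicata {\bf 208} (2020), 177--196;
arXiv:1804.00740.

[{\bf Y}] C.-T. Yang, {\it On theorems of Borsuk--Ulam,
Kakutani--Yamabe--Yujob\^o and Dyson, I\/}, Ann. of Math. {\bf 60}
(1954), 262--282.

}

\end{document}
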